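# Boundaries of Varieties in Projective Space: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Harvey and Lawson's characterization of the boundaries of holomorphic chains in complex projective space by non-linear moment conditions. All dimensions and codimensions are treated at once, nothing from the affine theory is assumed, and the hypothesis on the projection is weakened.

**Table of Contents**

1. Introduction
2. Statement of the Theorem
3. Discussion of the Proof
4. Newton Families and Rational Functions
5. The Projective $\bar\partial$-Problem
6. Rationality
7. Non-linear Factors
8. Extension over the Image of the Boundary
9. The Boundary of the Chain
10. Moving the Projection
11. The Relation to Earlier Work

## §1. Introduction.

Which compact oriented submanifolds $M$ of dimension $2p-1$ in $\mathbb P^n$ bound holomorphic $p$-chains? In $\mathbb C^n$ the answer goes back to Wermer [W] for curves and to Harvey and Lawson [HL₁] in general. The complement of a linear subspace of codimension at most $p$ is treated in [HL₂]. For $\mathbb P^n$ itself there is a criterion of Dolbeault and Henkin [DH], in which a projection is varied, and one of Harvey and Lawson [HL₃], in which it is fixed. The second is our subject.

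**The Main Result.** *Let $M$ be maximally complex, let $\Pi$ be a good projection to $\mathbb P^p$, and let $a\notin\Pi(M)$. A holomorphic chain with boundary $M$, missing the center of $\Pi$ and having $\ell$ positive sheets over $a$, exists exactly when the moments of $M$ satisfy Newton's identities of level $\ell$ modulo polynomials.*

The proof in [HL₃] continues the arguments of [HL₁, §§5–7]. It treats plane curves, then space curves by projection, then higher dimensions by slicing. It relies on boundary regularity, normal crossings, and a stratification of the singularities of $\Pi|_M$.

The proof below needs none of these reductions or tools, and it quotes no existence theorem for chains with given boundary. It also fills a gap in codimension greater than one, where a Newton family need not come from a chain (Example 4.1).

## §2. Statement of the Theorem.

Write $n=p+q$ with $p,q\ge1$, and take homogeneous coordinates $[z:w]=[z_0:\dots:z_p:w_1:\dots:w_q]$. Set
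$$E=\mathbb P^n-\{z=0\},\qquad \Pi:E\to\mathbb P^p,\quad \Pi[z:w]=[z].$$
The $w_j$ are sections of $\Pi^*\mathcal O(1)$. Over an affine chart $U$ we trivialize $\mathcal O(1)$, so that $\Pi^{-1}(U)=U\times\mathbb C^q$.

Throughout, $M\subset E$ is a compact oriented $C^1$ submanifold of dimension $2p-1$, whose components may carry integer multiplicities. It is **maximally complex**: as a current, $M=M_{p,p-1}+M_{p-1,p}$. We fix $a\in\mathbb P^p-\Pi(M)$.

**Definition 2.1.** $M$ **bounds in $E$** if $M=dT$ for a holomorphic $p$-chain $T$ in $E-M$ with finite mass and with support relatively compact in $E$. The chain is **positive and $\ell$-sheeted over $a$** if, over a neighborhood of $a$, it is positive and $\Pi_*T=\ell$.

Let $\Sigma\subset M$ be the compact set where $\Pi|_M$ is not an immersion, and put
$$S=\Pi(\Sigma),\qquad Y=\Pi^{-1}(S).$$
By the area formula, $S$ has Hausdorff measure $\mathcal H^{2p-1}(S)=0$.

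**Definition 2.2.** $\Pi$ is **admissible** if $\mathcal H^{2p-2}(\Sigma)=0$.

The good projections of [HL₃] are admissible, since for them $\Sigma$ lies in a union of $C^1$ strata of codimension at least $2$ in $M$.

For each multi-index $\alpha\in\mathbb N^q$ consider the equation
$$\bar\partial C_\alpha=\Pi_*(w^\alpha M)^{0,1}\tag{2.1}$$
for a generalized section of $\mathcal O(|\alpha|)$. The right side is $\bar\partial$-closed, because $M$ is closed and maximally complex. Since $H^1(\mathbb P^p,\mathcal O(d))=0$ for $d\ge0$, the equation is solvable. Its solutions are integrable, holomorphic off $\Pi(M)$, and unique modulo the space $\mathcal P(|\alpha|)$ of homogeneous polynomials of degree $|\alpha|$ in $z$.

Let $C^o_\alpha$ be the one whose Taylor series at $a$ has no terms of degree $\le|\alpha|$. By a **solution** we mean a family $C=\{C_\alpha\}$ satisfying (2.1) for all $\alpha$.

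For $\lambda\in\mathbb C^q$ put $c_d(\lambda)=\sum_{|\alpha|=d}\binom d\alpha C_\alpha\lambda^\alpha$. Let $Q_{d,\ell}$ be the polynomial expressing the $d$th power sum of $\ell$ variables through the first $\ell$ power sums, with $Q_{d,0}=0$.

**Definition 2.3.** $C$ is a **Newton family of level $\ell$** if $C_0=\ell$ and $c_d=Q_{d,\ell}(c_1,\dots,c_\ell)$ for all $d>\ell$ and all $\lambda$. Comparing coefficients of $\lambda^\alpha$, we write these identities as $C_\alpha=Q_{\alpha,\ell}(C)$ for $|\alpha|>\ell$. The right side involves only the $C_\beta$ with $0<|\beta|\le\ell$.

**Theorem 2.4.** *Let $\Pi$ be admissible and $\ell\ge0$. The following are equivalent.*

1. *$M$ bounds in $E$ a holomorphic $p$-chain which is positive and $\ell$-sheeted over $a$.*
2. *Some solution is a Newton family of level $\ell$ near $a$.*
3. *There are $p_\beta\in\mathcal P(|\beta|)$, for $0<|\beta|\le\ell$, such that with $C_\beta=C^o_\beta+p_\beta$ one has, near $a$,*
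$$C^o_\alpha\equiv Q_{\alpha,\ell}(C)\mod\mathcal P(|\alpha|)\qquad\text{for all }|\alpha|>\ell.$$

This contains Theorems 8.4, 8.5, 9.1, 10.1 and 11.1 of [HL₃]. Condition (3) is a rewording of (2). If (1) holds, then $C_\alpha=\Pi_*(w^\alpha T)$ is a solution, and near $a$ the $c_d$ are the power sums of $\lambda\cdot w$ over the $\ell$ sheets. So only (2)$\Rightarrow$(1) remains.

**Example 2.5.** The introductory statements of [HL₃, §§1, 3] do not mention goodness, but the theorems proved there assume it. Some such hypothesis is needed in general.

Take $p=1$, $q=2$, and let $M$ be the circle $w=(e^{i\theta},e^{-i\theta})$ in one fibre. Then $C=0$ is a solution, so (2) holds with $\ell=0$. A chain as in (1) would have compact support in $\Pi^{-1}(\mathbb P^1-\{a\})=\mathbb C^3$. Stokes' theorem would then give $\int_Mw_2\,dw_1=0$, which is false.

## §3. Discussion of the Proof.

We encode a solution in a generating function $F$. For a chain, $F$ is the Chow form of the fibre.

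Off $S$, a solution is the sum of an explicit jump term and a continuous function (§5). This makes $F$ rational everywhere (§6). Its non-linear factors do not jump and can be discarded (§7). The linear factors define a chain, which extends over $\Pi(M)-S$ (§8) and has the right boundary there (§9). The same construction for a nearby projection extends the chain across $Y$ (§10).

Besides the local theory of analytic sets [Ch], we use the following classical facts.

**(A) Radó and Morera.** A continuous function is holomorphic if it is holomorphic off its zero set, or off finitely many $C^1$ real hypersurfaces.

**(B) The $\bar\partial$-operator.** If $u\in L^1(U)$ and $\bar\partial u\in L^\infty(U)$, then $u$ is continuous, and $\sup_{U'}|u|\le K(\|u\|_1+\|\bar\partial u\|_\infty)$ for $U'\Subset U$. This follows from the Bochner–Martinelli formula. On a ball, $\bar\partial h=\beta$ has a bounded linear solution operator on closed $(0,1)$-forms in $L^2$ [Ho].

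**(C) Rothstein's theorem** ([R], [Si]; see also [JP, §4]). Let $W$ be a polydisc and let $H$ be holomorphic on $W\times\{|\tau|<\epsilon\}$. If $H(\omega,\cdot)$ extends meromorphically to the unit disc for every $\omega\in W$, then $H$ extends meromorphically to $W\times\{|\tau|<1\}$.

**(D) Null sets** ([Sh], [Ch]). If $\mathcal H^{2k+j}(X)=0$ and $x\notin X$, then $\mathcal H^j(X\cap L)=0$ for almost every complex linear subspace $L$ of codimension $k$ through $x$. A closed $\mathcal H^{m-1}$-null set does not disconnect a connected $m$-manifold.

**(E) Constancy** [F, 4.1.31]. A closed, locally flat $m$-current supported in an oriented $C^1$ submanifold of dimension $m$ is a locally constant multiple of it.

By (D), $\mathbb P^p-S$ is connected. If $\Pi$ is admissible, then $\mathcal H^{2p-2}(S)=0$, so $\mathbb P^p-S$ contains a projective line through $a$.

## §4. Newton Families and Rational Functions.

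Regard a family of numbers $C_\alpha$ as the linear functional on $\mathbb C[w]$ with $C(w^\alpha)=C_\alpha$. Then $c_d(\lambda)=C((\lambda\cdot w)^d)$. Define
$$F(t,\lambda)=t^{c_0}\exp\Big(-\sum_{d\ge1}\frac{c_d(\lambda)}{d\,t^d}\Big),\tag{4.1}$$
a formal power series at $(t,\lambda)=(1,0)$. Its coefficients are polynomials in the $C_\alpha$, and conversely. Adding functionals multiplies their generating functions. A change of trivialization of $\mathcal O(1)$ only rescales $\lambda$.

A **monic form** is a homogeneous polynomial $P(t,\lambda)$ with $P(1,0)=1$. Expanding logarithms shows that:

- $C$ is a Newton family of level $\ell$ iff $F$ is a monic form of degree $\ell$;
- $C$ is a **cycle**, that is, a finite sum $\sum n_i\delta_{\xi_i}$ with $n_i\in\mathbb Z$, iff $F=\prod(t-\lambda\cdot\xi_i)^{n_i}$.

**Example 4.1.** The form $t^2-\lambda_1\lambda_2$ defines a Newton family of level $2$ which is not a cycle. Thus the correspondence with multisections stated in [HL₃, Theorem 5.7] fails for $q\ge2$. In §7 we show that Theorem 2.4 is unaffected.

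**Definition 4.2.** $C$ has **order** $\le N$ if $P^-F=P^+$ for non-zero polynomials $P^\pm$ of degree $\le N$. It has **radius** $\le R$ if $|c_d(\lambda)|\le K(R|\lambda|)^d$ for some $K$ and all $d,\lambda$. The set of functionals with both properties is $\mathcal R(N,R)$.

**Lemma 4.3.** *(a) Having order $\le N$ is equivalent to the vanishing of a family of polynomials in the $C_\alpha$, called the $N$-minors.*

*(b) $C\in\mathcal R(N,R)$ iff $F=P^+/P^-$, where $P^\pm$ are monic forms of degree $\le N$ without zeros in $\{|t|>R|\lambda|\}$. Such forms make up a compact set. Hence $\mathcal R(N,R)$, and the set of cycles in it, are closed under convergence of each $C_\alpha$.*

**Proof.** The equation $P^-F=P^+$ is a homogeneous linear system in finitely many unknowns, which gives (a).

If $C\in\mathcal R(N,R)$, then $F$ is rational and homogeneous, and (4.1) converges for $|t|>R|\lambda|$. So in lowest terms its numerator and denominator are forms without zeros there. Conversely, $c_d(\lambda)$ is the difference of the $d$th power sums of the roots of $P^\pm(\cdot,\lambda)$. The bound on the roots is a closed condition, and it bounds the coefficients. ∎

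A **chain over** an open set $V\subset\mathbb P^p$ is a holomorphic $p$-chain $T$ in $\Pi^{-1}(V)$ whose support is proper over $V$. Its **moments** $\Pi_*(w^\alpha T)$ are holomorphic. At a generic point they form the cycle cut out by $T$ in the fibre, so they determine $T$.

**Lemma 4.4.** *Let $C_z\in\mathcal R(N,R)$ depend holomorphically on $z$ in a domain $V\subset\mathbb C^p$. Then $F_z=P^+_z/P^-_z$ for holomorphic families of monic forms $P^\pm_z$. If every $C_z$ is a cycle, then $C$ is the family of moments of a unique chain over $V$.*

**Proof.** Take $N$ minimal. Off the proper analytic set where the order is less than $N$, the system $P^-F_z=P^+$ has exactly one solution with $P^-(1,0)=1$. It is holomorphic by Cramer's rule and bounded by Lemma 4.3, so it extends holomorphically to $V$.

If the $C_z$ are cycles, then $P_z^\pm$ are products of linear forms for generic $z$, hence for all $z$. The analytic sets
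$$\{(z,w):P^\pm_z(\lambda\cdot w,\lambda)=0\text{ for all }\lambda\}$$
are proper and finite over $V$. By continuity of the linear factors they are branched covers of $V$, and the multiplicities of the factors are locally constant off the branch locus. This gives two positive chains, whose difference has moments $C$. ∎

## §5. The Projective $\bar\partial$-Problem.

**Lemma 5.1.** *A holomorphic section of $\mathcal O(d)$, $d\ge0$, on a connected open set $V$ containing a line extends to $\mathbb P^p$.*

**Proof.** View it as a homogeneous function on the cone over $V$. Its derivatives of order $d+1$ are sections of $\mathcal O(-1)$, so they vanish on every line in $V$. These lines fill an open set, so the function is a polynomial. ∎

In §§5–8, $\Pi$ need not be admissible, and $C$ is a solution such that
$$C_z\in\mathcal R(N_0,R_0)\quad\text{for all $z$ near }a.\tag{5.1}$$
This holds, for some $N_0$ and $R_0$, if near $a$ the solution is a Newton family or the family of moments of a chain.

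**Lemma 5.2.** *Every $b\in\mathbb P^p$ has a coordinate neighborhood $U$ with*
$$\|c_d(\cdot,\lambda)\|_{L^1(U)}\le K(R|\lambda|)^d\qquad\text{for all }d,\lambda.$$
*In particular, by the mean value property, $C_z$ has radius $\le R$ for $z\in U-\Pi(M)$.*

**Proof.** For $b=a$ this follows from (5.1). Otherwise choose affine coordinates $(z',\zeta)$ centered at $b$, with $a$ at infinity on the $\zeta$-axis. For large $r$, the set $\{|z'|\le1,\ r\le|\zeta|\le2r\}$ lies in the region of (5.1).

Let $\rho(\zeta)$ be a cut-off function equal to $1$ for $|\zeta|\le r$ and to $0$ for $|\zeta|\ge2r$. For $u=c_d(\cdot,\lambda)$, Cauchy's formula gives
$$\rho u=\frac1{\pi\zeta}*\big(\rho\,u_{\bar\zeta}+u\,\rho_{\bar\zeta}\big),$$
with convolution in $\zeta$ alone. Over $|z'|\le1$, both terms in parentheses have mass at most $K(R|\lambda|)^d$: the first by (2.1) and the compactness of $M$, the second by (5.1). ∎

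Now let $b\notin S$. The fibre of $M$ over $b$ is finite. Choose real coordinates $(x,y)\in\mathbb R^{2p-1}\times\mathbb R$ at $b$, with the $y$-axis transverse to the images of the finitely many sheets of $M$.

Over a small **box** $U=\{|x|<\delta,\ |y|<\epsilon\}$, the manifold $M$ is then a disjoint union of $C^1$ graphs $w=\phi_j(z)$ over $C^1$ hypersurfaces $y=\psi_j(x)$, for $j=1,\dots,k$. Extend $\phi_j$ to $U$ independently of $y$. Let $\chi_j$ be the function equal to $m_j$ above the $j$th hypersurface and to $0$ below it. Here $m_j$ is the multiplicity of the sheet, with its sign chosen so that $d\chi_j$ is the push-forward of the sheet.

**Lemma 5.3.** *The family*
$$\widetilde C_z=C_z-\sum_j\chi_j(z)\,\delta_{\phi_j(z)}$$
*extends continuously to $U$. After shrinking $U$ and enlarging $K$ and $R$, we have $|\widetilde c_d(z,\lambda)|\le K(R|\lambda|)^d$ on $U$.*

**Proof.** For a polynomial $f$, equation (2.1) reads $\bar\partial C(f)=\sum(f\circ\phi_j)\,\bar\partial\chi_j$. Hence
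$$\bar\partial\widetilde C(f)=-\sum_j\chi_j\,\bar\partial(f\circ\phi_j),\tag{5.2}$$
which is bounded. Apply (B), and use Lemma 5.2 for the estimate. ∎

## §6. Rationality.

**Proposition 6.1.** *On each box, $\widetilde C_z\in\mathcal R(N,R)$ for some $N$ independent of $z$.*

**Proof.** We first show that if the order of $\widetilde C$ is bounded on a non-empty open subset of a box $U$, then it is bounded on $U$.

Let $\eta_1(x)\le\dots\le\eta_k(x)$ be the numbers $\psi_j(x)$ in increasing order. Their graphs cut $U$ into open layers, of which the lowest is connected. Let $W$ be a component of a layer. The $\chi_j$ are constant on $W$, so $C$ extends continuously to its closure $\overline W$ in $U$. There the orders of $C$ and $\widetilde C$ differ by at most $m=\sum|m_j|$. We claim:

$(*)$ *If $\widetilde C$ has order $\le N$ on a non-empty open subset of $W$, or of the floor or ceiling of $W$, then it has order $\le N+2m$ on $\overline W$.*

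Indeed, the $(N+m)$-minors of $C$ are holomorphic on $W$, continuous on $\overline W$, and zero on that subset. In the floor and ceiling cases, extend them by zero across the subset and apply Radó's theorem. In all cases they vanish on $W$, which proves $(*)$.

Now suppose the order is bounded on the graph of $\eta_i$ over an open set $\omega$ of $x$'s. Then it is bounded on the graphs of $\eta_{i\pm1}$ over $\omega$, and in between: over each $x\in\omega$, either the graphs coincide or $(*)$ applies to the layer between them. Starting from the given open set, we descend in this way to the lowest layer, and $(*)$ gives a bound on all of it. We then ascend with $\omega=\{|x|<\delta\}$ and obtain a bound on $U$.

Consider the points of $\mathbb P^p-S$ near which $C$ has bounded order off $\Pi(M)$. They form an open set containing $a$, and we have just shown that it is closed. So it is all of $\mathbb P^p-S$. The bound on the radius is in Lemma 5.3. ∎

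## §7. Non-linear Factors.

Call a pair $A=(A^+,A^-)$ of monic forms **reduced** if they are coprime and have no linear factors. If $C\in\mathcal R(N,R)$, then $F$ is uniquely $A^+/A^-$ times a product of integer powers of monic linear forms, with $A$ reduced. We call $A$ the **non-linear part** of $C$.

**Proposition 7.1.** *There is a holomorphic family of pairs of monic forms over $\mathbb P^p-S$ which, on a dense open set, is the non-linear part of $C_z$.*

**Proof.** Local families of this kind agree on overlaps, so we may work in a box $U$. Let $A_z$ be the non-linear part of $\widetilde C_z$. Off $\Pi(M)$ it is also that of $C_z$. Put $\nu(z)=\deg A_z^+A_z^-$, which is bounded.

Let $z_i\to z$. By Lemma 4.3 we may pass to a subsequence along which $A_{z_i}$ converges to a pair $A$ and the linear factors also converge. Then $\widetilde F_z$ is $A^+/A^-$ times powers of linear forms. So $A_z^\pm$ divides $A^\pm$, and $A=A_z$ iff $A$ is reduced. It follows that the set $O$ where $\nu$ is maximal is open, and that $A_z$ is continuous on $O$.

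Off $\Pi(M)$, the form $A_z^\pm$ divides the holomorphic family $P_z^\pm$ of Lemma 4.4. For fixed $\lambda$, the roots of $P^\pm_z(\cdot,\lambda)$ are locally holomorphic off a proper analytic set, so a continuous monic factor is holomorphic. Thus $A_z$ is holomorphic on $O-\Pi(M)$, and on $O$ by Morera's theorem.

Let $O_1$ be a component of $O$ and $z_1\in O_1$. Among pairs with the same degrees as $A_{z_1}$, those which are not reduced form an algebraic set. Choose a polynomial $I$ which vanishes on this set but not at $A_{z_1}$.

If $z_i\in O_1$ tends to a point of $U-O_1$, that point is not in $O$. So no limit of the $A_{z_i}$ is reduced, and $I(A_{z_i})\to0$. By Radó's theorem, $I(A_z)$ extended by zero is holomorphic on $U$. Hence $U-O_1$ lies in a proper analytic set, across which the bounded family $A_z|_{O_1}$ extends. ∎

**Corollary 7.2.** *(a) If $C_z$ is a cycle for $z$ near $a$, then it is a cycle for all $z\notin\Pi(M)$.*

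*(b) Suppose $\Pi$ is admissible and $C$ is a Newton family of level $\ell$ near $a$. Then some solution is, near $a$, the family of moments of a positive $\ell$-sheeted chain.*

**Proof.** The degrees of the family $A^\pm$ in Proposition 7.1 are constant on $\mathbb P^p-S$. In (a) they are zero. So $C_z$ is a cycle on a dense set, and hence off $\Pi(M)$ by Lemma 4.3.

In (b), $A^-=1$ and $A^+$ has some degree $e\le\ell$. Let $\{h_\alpha\}$ be the family with generating function $A^+$. Each $h_\alpha$ is a holomorphic section of $\mathcal O(|\alpha|)$ over $\mathbb P^p-S$, so it lies in $\mathcal P(|\alpha|)$ by Lemma 5.1.

Replace $C_\alpha$ by $C_\alpha-h_\alpha$ for $\alpha\ne0$. The new solution has generating function $t^eF/A^+$. Near $a$ this is a product of $\ell$ monic linear forms, and Lemma 4.4 applies. ∎

## §8. Extension over the Image of the Boundary.

Suppose that $C_z$ is a cycle near $a$. By Proposition 6.1, Corollary 7.2(a) and Lemma 4.4, $C$ is the family of moments of a chain $T$ over $\mathbb P^p-\Pi(M)$. By Lemma 5.2 its support is relatively compact in $E$.

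Call a chain **horizontal** if $\Pi$ has generic rank $p$ on each of its irreducible components. Such a chain has no mass over a null set of $\mathbb P^p$. In particular, horizontal extensions of $T$ are unique, and local ones patch together.

**Proposition 8.1.** *$T$ extends to a horizontal holomorphic chain in $E-M-Y$.*

**Proof.** Let $(b,\xi)\notin M$ with $b\in\Pi(M)-S$, and work in a box about $b$. Choose $\lambda_0$ so that $t_0=\lambda_0\cdot\xi$ differs from all the $\lambda_0\cdot\phi_j(b)$. Choose a simply connected domain $\Omega$ in the Riemann sphere which contains $t_0$ and $\infty$, and whose closure omits these $k$ points. Take small balls $U\ni b$ and $\Lambda\ni\lambda_0$, so that $\lambda\cdot\phi_j(z)$ stays away from $\overline\Omega$.

For large $t$ put
$$G(z,\lambda,t)=\partial_t\log\widetilde F_z=\sum_{d\ge0}\widetilde c_d(z,\lambda)\,t^{-d-1}.$$
By (5.2),
$$\bar\partial_zG=\beta:=-\sum_j\chi_j\,\bar\partial_z\big(t-\lambda\cdot\phi_j(z)\big)^{-1}.$$
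Here $\beta$ is a holomorphic function of $(\lambda,t)\in\Lambda\times\Omega$, with values in the bounded $(0,1)$-forms on $U$. It is $\bar\partial_z$-closed for large $t$, hence for all $t$. By (B) there is a continuous $h$ on $U\times\Lambda\times\Omega$, holomorphic in $(\lambda,t)$, with $\bar\partial_zh=\beta$.

Thus $H=G-h$ is holomorphic in all variables for $t$ near $\infty$. For each $(z,\lambda)$ it extends meromorphically to $\Omega$, because $G$ is rational in $t$ by Proposition 6.1. Map $\Omega$ conformally to the unit disc, sending $\infty$ to $0$, and apply Rothstein's theorem. After shrinking $U$ and $\Lambda$, we find that $H$ is meromorphic on $U\times\Lambda\times\Omega$.

The polar set of $H$ misses $t=\infty$, so it meets $\{(b,\lambda_0)\}\times\Omega$ in a discrete set. Choose a small disc $D$ about $t_0$ whose boundary avoids this set. Shrink $U$ and $\Lambda$ again, so that $H$ is holomorphic near $U\times\Lambda\times\partial D$.

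For $z\notin\Pi(M)$ write $C_z=\sum n_i\delta_{\xi_i}$, with distinct $\xi_i$ and $n_i\ne0$. Then
$$H-\sum_i\frac{n_i}{t-\lambda\cdot\xi_i}$$
is holomorphic on $\Lambda\times\Omega$. So none of the hyperplanes $t=\lambda\cdot\xi_i$ meets $\Lambda\times\partial D$. If $C'_z$ is the part of $C_z$ lying in $\{\lambda_0\cdot w\in D\}$, it follows that
$$C'_z\big((\lambda\cdot w)^d\big)=\frac1{2\pi i}\int_{\partial D}t^d\,H(z,\lambda,t)\,dt\qquad\text{for all }\lambda\in\Lambda.$$

The polynomials $(\lambda\cdot w)^d$, with $\lambda\in\Lambda$ and $d\ge0$, span $\mathbb C[w]$. Hence $C'$ extends holomorphically to $U$. By Lemmas 4.3 and 4.4 it is the family of moments of a chain over $U$, and this chain extends $T$ near $(b,\xi)$. ∎

## §9. The Boundary of the Chain.

The next lemma is known (cf. [Ch], [Di₂]). We include its proof.

**Lemma 9.1.** *Let $O\subset E$ be open and let $T$ be a holomorphic $p$-chain in $O-M$. Then $T$ has locally finite mass in $O$. Moreover, $dT$ is a locally constant multiple of the manifold $M\cap O$.*

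**Proof.** Work near a point $0\in M$, and put $X=M\cup\operatorname{supp}T$. Since $\mathcal H^{2p+1}(X)=0$, by (D) almost every complex $q$-plane $L$ through $0$ satisfies $\mathcal H^1(X\cap L)=0$. Almost every $L$ also satisfies $L\cap T_0M=\{0\}$. Choose coordinates in which all coordinate $q$-planes have both properties.

Let $\rho$ be the coordinate projection to $\mathbb C^p$ with kernel $L$. Some arbitrarily small ball $B''\subset L$ has boundary disjoint from $X$. Hence, for a small box $B'\subset\mathbb C^p$, the set $X\cap(B'\times B'')$ is proper over $B'$. The part of $M$ in it lies over a $C^1$ graph which cuts $B'$ into two domains.

Over each of these domains $T$ has finitely many sheets, counted with the absolute values of their multiplicities. So $\rho^*(\mathrm{vol})$ has finite integral over $|T|$ near $0$. By Wirtinger's formula, the sum of these integrals over all $\rho$ is the mass.

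Thus $T$ is locally rectifiable in $O$, and (E) applies to $dT$. ∎

**Theorem 9.2.** *Let $\Pi$ be arbitrary. Let $C$ be a solution which near $a$ is the family of moments of a chain. Then there is a horizontal holomorphic chain $T$ in $E-M-Y$, with support relatively compact in $E$, such that*
$$dT=M\ \text{ in }E-Y,\qquad\Pi_*(w^\alpha T)=C_\alpha\ \text{ on }\mathbb P^p-S.$$

**Proof.** Take $T$ from Proposition 8.1. It has locally finite mass in $E-Y$ and no mass over $\Pi(M)$, which gives the second equation.

By Lemma 9.1, $dT$ is the manifold $M-Y$ with some locally constant multiplicities. So on a box about any $b\notin S$, the family $C$ also solves (2.1) with these multiplicities. Let $\chi'_j$ be the corresponding step functions. Applying (5.2) and (B) to both sets of multiplicities, we see that
$$\sum_j(\chi_j-\chi_j')\,f\circ\phi_j$$
agrees almost everywhere with a continuous function, for every polynomial $f$.

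Choose $f$ equal to $1$ at $\phi_i(b)$ and to $0$ at the other $\phi_j(b)$. Continuity at $b$ then forces $\chi_i=\chi'_i$. ∎

## §10. Moving the Projection.

**Theorem 10.1.** *If $\Pi$ is admissible, the chain of Theorem 9.2 extends to a holomorphic chain of finite mass in $E-M$, with $dT=M$.*

**Proof.** We have $\mathcal H^{2p-2}(S)=0$, and $\Pi$ is locally bi-Lipschitz on $M-\Sigma$. So $\mathcal H^{2p-2}(M\cap Y)=0$. By (D), $M_j-Y$ is connected and dense in $M_j$ for each component $M_j$ of $M$.

Choose connected open sets $V_0\Subset V\Subset\mathbb P^p-S$, such that $V_0$ contains a line through $a$ and a point of each $\Pi(M_j)$.

*Every irreducible component $Z$ of $T$ meets $\Pi^{-1}(V_0)$.* Suppose $Z$ does not. By Lemma 9.1, $d[Z]$ is a constant multiple of $M_j-Y$ along each $M_j-Y$, and these constants vanish. So $\Pi_*[Z]$ is constant on $\mathbb P^p-S$, and therefore zero. This is impossible, since $Z$ is horizontal.

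Let $X$ be the closure of $M\cup\operatorname{supp}T$, a compact subset of $E$. Fix $x\in Y-M$. Perturb the homogeneous coordinates slightly to obtain a projection $\Pi':E'\to\mathbb P^p$, and mark the objects attached to it with primes. We can arrange that:

1. $X\subset E'$, $a\notin\Pi'(M)$, $\Pi'(X\cap Y)\cap V=\emptyset$, and every component $Z$ meets $\Pi'^{-1}(V)$;
2. $\Pi'(x)\notin\Pi'(M)$, so that $x\notin Y'$;
3. $T$ is horizontal for $\Pi'$.

By compactness, (1) holds for all small perturbations. Condition (2) is open, and it is dense because, by (D), almost every $q$-plane through $x$ misses $M$. Condition (3) is open and dense for each of the countably many $Z$. So Baire's theorem gives all three at once.

By (1), $dT=M$ in $\Pi'^{-1}(V)$. Hence $\Pi'_*(w'^\alpha T)$ solves the equation (2.1) for $\Pi'$ over $V$. It differs from a global solution by a holomorphic section over $V$, and that section extends by Lemma 5.1. So these moments extend to a global solution for $\Pi'$.

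Theorem 9.2 now gives a chain $T'$ in $E'-M-Y'$. Over $V-\Pi'(M)$ it has the same moments as $T$, so it equals $T$ there. By (1) and (3), each component $Z$ of $T$ therefore shares an open piece with a component $Z'$ of $T'$, and they have the same multiplicity.

Put $O=(E\cap E')-(M\cup Y\cup Y')$. We claim that $Z\cap O$ is irreducible. Remove from $Z$ its singular points and the critical points of $\Pi'$. What remains is a connected manifold on which $\Pi'$ is locally biholomorphic. It meets $Y'$ in a closed $\mathcal H^{2p-1}$-null set, which does not disconnect it. This proves the claim.

The shared piece shows that $Z'$ is horizontal for $\Pi$. The same argument, after also removing the center of $\Pi$, shows that $Z'\cap O$ is irreducible. Hence $Z\cap O=Z'\cap O$.

Thus in $O$ the chain $T$ equals the sum of some of the components of $T'$, with their multiplicities. Since $x\in E'-M-Y'$, this sum is a horizontal extension of $T$ to a neighborhood of $x$.

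These extensions patch to a chain in $E-M$ with support in $X$. By Lemma 9.1 it has finite mass, and $dT-M$ is a locally constant multiple of the manifold $M$. That multiple vanishes off $Y$, hence everywhere. ∎

**Proof of Theorem 2.4.** Assume (2). Corollary 7.2(b) gives a solution which near $a$ is the family of moments of a positive $\ell$-sheeted chain. Theorems 9.2 and 10.1 extend that chain to one with boundary $M$. This is (1). ∎

## §11. The Relation to Earlier Work.

The theorem and the equations (2.1) are due to Harvey and Lawson [HL₃]. Two further ideas come from [HL₁]: forming a generating function from the moments, and carrying its rationality across $\Pi(M)$ by the vanishing of determinants. Section 6 is a version of that argument which does not require normal crossings.

Walker [Wa] also characterizes boundaries of $1$-chains in line bundles over $\mathbb P^1$ by the rationality of one generating function. The series (4.1) is a form of the characteristic function of Khudaverdian and Voronov [KV]. Varying the projection is central to the work of Dolbeault and Henkin [DH] and of Dinh [Di₂].

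The affine theorem has other proofs. Dinh [Di₁] treats rectifiable boundaries, passing from plane curves to the general case by slicing and projection. Baracco [B] treats smooth boundaries using the Rothstein–Sperling theorem on the continuation of varieties, which is a different result from (C).

The steps that appear to be new are the removal of non-linear factors in §7, the use of (C) in place of boundary regularity in §8, and the comparison of two projections in §10, which replaces the analysis of the singular strata.
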